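\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{Impact Law and Non-Uniqueness in an Inelastic Contact Problem\\ for the Damped Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscoelastic string or membrane that collides inelastically with a rigid obstacle. For finite-energy data in any space dimension we construct a global weak solution, and we show that the acceleration of every weak solution is locally bounded from below. It follows, with no assumption on the contact set, that the velocity after contact is zero, that the contact force is reactive and singular, and that the energy dissipated by contact is exactly the kinetic energy of the colliding material. For the string, the impact law holds at every contact point. This removes the geometric hypotheses from results of Muha and Trifunovi\'c. We then prove that the problem is not well posed: there are smooth initial data, strictly above the obstacle, that give rise to two different solutions. No such branching occurs at a first contact made with non-zero velocity.
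\end{abstract}
\textbf{Keywords and phrases:} contact mechanics, viscoelastic string, inelastic impact, non-uniqueness\\
\textbf{AMS Mathematical Subject classification (2020):} 74M15 (Primary), 74K05, 35L85, 35A02 (Secondary)

\section{Introduction}
\subsection{Problem description}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain and let $Q=(0,\infty)\times\Omega$. The height $\eta$ of a viscoelastic string or membrane above a rigid plane obeys
\begin{equation}\label{pde}
\eta\ge0,\qquad \partial_{tt}\eta-\Delta\partial_t\eta-\Delta\eta=F_{con}\quad\text{in }Q,\qquad \eta=h\quad\text{on }(0,\infty)\times\partial\Omega,
\end{equation}
where $h\ge0$ is a constant and the contact force $F_{con}$ is unknown. The energy $E=\frac12\int_\Omega(|\partial_t\eta|^2+|\nabla\eta|^2)\,dx$ is lost through viscosity and through a contact dissipation $D_{con}$:
\begin{equation}\label{energy}
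E(t)+\int_0^t\!\!\int_\Omega|\nabla\partial_t\eta|^2\,dx\,ds+D_{con}\big((0,t)\times\Omega\big)=E(0).
\end{equation}
Muha and Trifunovi\'c \cite{MT} proposed the case $d=1$ as a model for contact in fluid-structure interaction. They describe inelastic contact by four conditions:
\begin{enumerate}
\item[(A1)] $F_{con}\ge0$ and $D_{con}\ge0$;
\item[(A2)] $\supp D_{con}\subseteq\supp F_{con}\subseteq\partial\{\eta=0\}$;
\item[(A3)] $\supp F_{con}$ does not meet the interior of $\{\partial_t\eta\ge0\}$;
\item[(A4)] $\partial_t\eta(t,x_0)\to0$ as $t\downarrow t_0$, at every $(t_0,x_0)\in\partial\{\eta=0\}$.
\end{enumerate}
We address two questions. Do (A3) and (A4) hold when nothing is known about the shape of the contact set? Do (A1)--(A4) determine the motion? The answer to the first is yes, and the answer to the second is no.

\subsection{Literature review}
For the undamped string with a concave obstacle and energy-preserving collisions, existence and uniqueness are due to Schatzman \cite{Sch}. With strong damping, weak solutions in any dimension were constructed by Jaru\v sek, M\'alek, Ne\v cas and \v Sver\'ak \cite{JMNS}, by Bonetti, Rocca, Scala and Schimperna \cite{BRSS}, and by Campos and Rodrigues \cite{CR}. These formulations contain no impact law. Non-uniqueness is expected for them in \cite{BRSS}, and uniqueness is listed as unknown in \cite{CR}. When contact is confined to the boundary of a Kelvin--Voigt body, Petrov and Schatzman \cite{PS} and Stewart \cite{St09} showed that impacts dissipate no energy.

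The closest work is \cite{MT}. There, solutions are constructed for $d=1$ and $\eta_0\ge c>0$ by penalizing the velocity, and $D_{con}$ is obtained as a weak limit. Averaged forms of (A4) are proved along monotone graphs contained in $\partial\{\eta=0\}$, and along segments $\{t_1\}\times[x_0,x_1]$ that are approached with non-positive velocity. Condition (A3) is proved on $H^1$ graphs and on such segments. Uniqueness is not settled. Our penalization and our formulation of inelasticity are adapted from \cite{MT}. The new ingredient is a lower bound on $\partial_{tt}\eta$. It is modelled on the classical use of the maximum principle for second differences in obstacle problems, see \cite{Fr}.

For a point mass, inelastic impacts do not determine the motion under a suitably oscillating smooth external force, see Ballard \cite{Ba}. Stewart \cite{St14} proved non-uniqueness for convolution complementarity problems with kernels of the type arising for a Kelvin--Voigt rod, again by choosing the forcing term. From these examples we borrow the idea of two interlaced sequences of impulses that accumulate at one instant. Splitting a sign-changing force between two solutions is a device that goes back to Mandelbaum, see \cite{St14}. Problem \eqref{pde}, however, has no forcing term and the place of contact is unknown, so the oscillation has to be produced from the initial data.

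\subsection{Notation and preliminaries}
We write $g=g^+-g^-$, $F=F_{con}$, $D=D_{con}$, and
\[
v=\partial_t\eta,\qquad w=v+\eta,\qquad \cH=\partial_t-\Delta .
\]
Then $F=\partial_tv-\Delta w$ and
\begin{equation}\label{heat}
\cH w=v+F,\qquad \partial_t(e^t\eta)=e^tw .
\end{equation}
A \emph{free solution} solves the equation in \eqref{pde} with $F=0$ and no constraint. Space-time mollification at scale $\omega$ is denoted by $g_\omega$. The left and right limits of a function of $t$ are denoted by $g_L$ and $g_R$. We use the following known facts.
\begin{enumerate}
\item[(P1)] If $0\le g\in L^1_{loc}(O)$ and $\cH g\le g+a$ in an open set $O$, with a constant $a\geq0$, then $\|g\|_{L^\infty(K)}\le C(\|g\|_{L^{1/2}(K')}+a)$ for open sets $K\Subset K'\Subset O$ \cite[Chapters VI, VII]{Li}.
\item[(P2)] For $g\in C_c^\infty(\R^{1+d})$ one has $|\{|\partial_tg|>\lambda\}|\le C\lambda^{-1}\|\cH g\|_{L^1}$ \cite{FR}. By mollification, if $g$ has compact support, $\partial_tg\in L^1$ and $\cH g$ is a measure, then $\|\partial_tg\|_{L^{1/2}(K)}\le C_K|\cH g|(\R^{1+d})$ for bounded $K$.
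\item[(P3)] If $g\in L^1_{loc}(\Omega)$ and $\Delta g$ is a locally finite measure, then the absolutely continuous part of $\Delta g$ vanishes a.e.\ on $\{g=0\}$. This is \cite[Theorem 1.1]{APR} for $d\ge2$, and is elementary for $d=1$.
\item[(P4)] If $g$ is a $BV$ function of $t$ and $b\in C^1(\R)$, then, by the chain rule \cite{AFP},
\[
\partial_tb(g)=b'(g_L)\,\partial_tg+\sum_t\big[b(g_R)-b(g_L)-b'(g_L)(g_R-g_L)\big]\delta_t .
\]
\end{enumerate}

\section{Weak formulation and main results}
Throughout, the initial data satisfy
\begin{equation}\label{data}
0\le\eta_0\in h+H^1_0(\Omega),\qquad v_0\in L^2(\Omega),\qquad v_0\ge0\ \text{ a.e. on }\{\eta_0=0\}.
\end{equation}
For compactly supported $g\in H^1(Q)$ we set $\langle F,g\rangle=\int_Q(-v\,\partial_tg+\nabla w\cdot\nabla g)$. If $F\ge0$, this pairing is monotone in $g$, and it equals $\int g\,dF$ when $g$ is continuous.

\begin{mydef}\label{def}
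A function $\eta\ge0$ with $\eta-h\in L^\infty(0,\infty;H^1_0(\Omega))$ and $v\in L^\infty(0,\infty;L^2(\Omega))\cap L^2(0,\infty;H^1_0(\Omega))$ is a global weak solution if:
\begin{enumerate}
\item $\eta(0)=\eta_0$ and $\operatorname{ess\,lim}_{t\downarrow0}\|v(t)-v_0\|_{L^2}=0$;
\item $F=\partial_tv-\Delta w$ is a non-negative Radon measure on $Q$;
\item the Signorini condition holds:
\begin{equation}\label{sig}
\langle F,\varphi\eta\rangle=0\qquad\text{for all }\varphi\in C_c^\infty(Q);
\end{equation}
\item for $b(s)=\frac12(s^+)^2$ and all $0\le\varphi\in C_c^\infty(Q)$, the renormalized momentum inequality holds:
\begin{equation}\label{ren}
\mathcal R_b(\varphi):=\int_Q\big(-b(v)\,\partial_t\varphi+\nabla w\cdot\nabla(\varphi\, b'(v))\big)\le0 .
\end{equation}
\end{enumerate}
\end{mydef}

\begin{rem}
For $d=1$ the function $\eta$ is continuous, and \eqref{sig} says that $\supp F\subseteq\{\eta=0\}$. Every weak solution in the sense of \cite[Definition 2.1]{MT} is therefore a weak solution in our sense. Its dissipation measure is determined by the local energy balance, so it coincides with \eqref{D} below. Thus the results that follow apply to all the solutions considered in \cite{MT}.
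\end{rem}

\begin{thm}[Existence of a weak solution]\label{T1}
In every dimension, and for all data satisfying \eqref{data}, there exists a global weak solution.
\end{thm}

The next two theorems concern arbitrary weak solutions.

\begin{thm}[Velocity upon contact]\label{T2}
Let $\eta$ be a weak solution.
\begin{enumerate}
\item For every open $K\Subset Q$ there is a constant $C$ such that $\partial_{tt}\eta\ge-C$ in $\mathcal D'(K)$.
\item For a.e.\ $x\in\Omega$ and every $t>0$, the one-sided limits of $v(\cdot,x)$ at $t$ exist and satisfy
\begin{equation}\label{law}
v_R=v_L\quad\text{if }\eta(t,x)>0,\qquad\qquad v_L\le0=v_R\quad\text{if }\eta(t,x)=0 .
\end{equation}
Moreover, $\mathcal R_b=0$ for every $b$ that vanishes on $(-\infty,0]$ and has a Lipschitz derivative.
\item If $\eta$ is continuous in $Q$, which is always the case for $d=1$, then \eqref{law} holds at every point of $Q$. In particular, \emph{(A4)} holds.
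\end{enumerate}
\end{thm}

\begin{thm}[Contact force and dissipation]\label{T3}
Let $\eta$ be a weak solution, and define
\begin{equation}\label{D}
\int_Q\varphi\,dD:=\frac12\int_\Omega\ \sum_{t>0:\ \eta(t,x)=0}\varphi(t,x)\,v_L(t,x)^2\,dx .
\end{equation}
\begin{enumerate}
\item The balance \eqref{energy} holds for a.e.\ $t>0$, and for all $\varphi\in C_c^\infty(Q)$
\begin{equation}\label{loc}
\int_Q\Big(-\tfrac12\big(v^2+|\nabla\eta|^2\big)\partial_t\varphi+|\nabla v|^2\varphi+v\nabla w\cdot\nabla\varphi\Big)+\int_Q\varphi\,dD=0 .
\end{equation}
\item Condition \emph{(A3)} holds and $\supp D\subseteq\supp F$. If $\eta$ is continuous, then \emph{(A2)} holds and $D=\frac12|v_L|\,F$.
\item Both $F$ and $D$ are singular with respect to Lebesgue measure.
\end{enumerate}
\end{thm}

Hence for the string every weak solution satisfies (A1)--(A4) literally. We now ask whether it is unique. Suppose that $\eta_0>0$ on $[0,l]$, and let $t_*$ be the first time at which the free solution touches the obstacle. All weak solutions agree with the free solution up to time $t_*$.

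\begin{thm}[Uniqueness and non-uniqueness]\label{T4}
Let $\Omega=(0,l)$, with arbitrary $l>0$ and $h>0$.
\begin{enumerate}
\item Let $\eta_0>0$ and $t_*<\infty$. If $v_L(t_*,x)<0$ whenever $\eta(t_*,x)=0$, then any two weak solutions coincide on $[0,t_*+\delta]$ for some $\delta>0$.
\item There are $\eta_0,v_0\in C^\infty([0,l])$ with $\eta_0>0$ that admit two global weak solutions, which differ on $[t_*,t_*+\delta]$ for every $\delta>0$. Both have continuous velocity and $D=0$. Each contact force is a point force, with smooth and compactly supported amplitude, moving along a smooth curve.
\end{enumerate}
\end{thm}

\begin{rem}
In Statement 2 every contact takes place at zero velocity, so no choice of restitution law separates the two solutions. Both also meet all the requirements of \cite[Definition 2.1]{MT}. We do not know whether uniqueness holds for generic data or for analytic data.
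\end{rem}

Our last result shows that the contact set can really be irregular.

\begin{thm}[Size of the supports]\label{T5}
Let $\Omega=(0,l)$ and $h>0$. There are data with $\eta_0>0$ for which every weak solution satisfies $|\supp D|>0$, and hence $|\supp F|>0$.
\end{thm}

This decides the question left open in \cite[Remark 2.1]{MT}. It also shows that the condition $|\supp D_{con}|=0$ in \cite[Definition 2.1]{MT} cannot be required of the closed support. The correct statement is the one in the abstract of \cite{MT}: $D_{con}$ is concentrated on a null set. Our proofs do not rely on the theorems of \cite{MT}.

\section{Proof of Theorem \ref{T1}}
\subsection{Approximate problem and uniform estimates}
We solve the equation in \eqref{pde}, with data $(\eta_0,v_0)$ and with the force
\[
F^\eps=\eps^{-1}\min\{(\eta^\eps)^-,(v^\eps)^-\}.
\]
This nonlinearity is globally Lipschitz on $L^2\times L^2$. Linear theory and the contraction principle give a global solution with $v^\eps\in C([0,T];L^2)\cap L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$ for every $T$. Testing with $v^\eps$ gives
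\begin{equation}\label{eneps}
E^\eps(t)+\int_0^t\!\!\int_\Omega\big(|\nabla v^\eps|^2+F^\eps(v^\eps)^-\big)=E(0).
\end{equation}
Testing with $0\le\phi\in C_c^\infty(\Omega)$ shows that $F^\eps$ is bounded in $L^1((0,T)\times\Omega')$ for smooth $\Omega'\Subset\Omega$. So $\partial_tv^\eps$ is bounded in $L^1(0,T;H^{-m}(\Omega'))$ for $m>d$. We apply the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si} on each $\Omega'$, and use the Sobolev inequality near $\partial\Omega$. Along a subsequence, $v^\eps\to v$ strongly in $L^2((0,T)\times\Omega)$ and weakly in $L^2(0,T;H^1_0)$ for every $T$. The limit has the required regularity, $\eta(0)=\eta_0$, and $F\ge0$.

\subsection{Passing to the limit $\eps\to0$}
By \eqref{eneps}, $\int_Q\min\{(\eta^\eps)^-,(v^\eps)^-\}^2\le\eps E(0)$. Thus $v\ge0$ a.e.\ on $\{\eta<0\}$, that is, $\partial_t(\eta^-)\le0$. Hence $\eta\ge0$.

Put $e=\eta^\eps-\eta$. Since $F^\eps e\le0$, testing with $(T-t)e$ yields
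\[
\int_0^T\!\!\int_\Omega\big(T-t+\tfrac12\big)|\nabla e|^2\le\int_0^T\!\!\int_\Omega\Big(v^\eps\,\partial_t\big((T-t)e\big)-(T-t)\nabla w\cdot\nabla e\Big)\longrightarrow0 .
\]
So $\nabla\eta^\eps\to\nabla\eta$ strongly. For $\varphi\ge0$ we can now pass to the limit in $\langle F^\eps,\varphi\eta^\eps\rangle\le0$. The reverse inequality follows from $F\geq0$ and $\eta\ge0$, and \eqref{sig} is proved. Since $F^\eps(v^\eps)^+=0$, the approximate solutions satisfy \eqref{ren} with equality. There the term $\int\varphi|\nabla(v^\eps)^+|^2$ is weakly lower semicontinuous and all other terms converge. This gives \eqref{ren}.

It remains to identify the initial velocity. Let $0\le\phi\in C_c^\infty(\Omega)$. We test with $\phi$ and with $\phi\eta^\eps$, and we use \eqref{eneps}. In the limit, for a.e.\ $t\in(0,1)$,
\[
\int_\Omega(v(t)-v_0)\phi\ge-C\sqrt t,\qquad\int_\Omega\big(v(t)\eta(t)-v_0\eta_0\big)\phi\le C\sqrt t,\qquad E(t)\le E(0).
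\]
Let $\bar v$ be a weak $L^2$ limit of $v(t_k)$ along such times $t_k\to0$. Recall that $\eta(t)\to\eta_0$ in $H^1$. The first two inequalities give $\bar v\ge v_0$, with equality on $\{\eta_0>0\}$. By \eqref{data}, $|\bar v|\ge|v_0|$. The third inequality gives $\limsup\|v(t_k)\|_{L^2}\le\|v_0\|_{L^2}$. Therefore $\bar v=v_0$ and the convergence is strong. \qed

\section{Proof of Theorem \ref{T2}}
The following lemma expresses that the force acts only where $\eta=0$ and $v\le0$.

\begin{lem}\label{kato}
We have $\eta_\omega F_\omega\to0$ and $(v_\omega)^+F_\omega\to0$ in $L^1_{loc}(Q)$. If $g,k\in L^1_{loc}(Q)$ satisfy $\cH g\le k+F$ and $g\le v+c\eta$ for some constant $c\geq0$, then $\cH g^+\le k\mathbf 1_{\{g>0\}}$.
\end{lem}
\begin{proof}
Let $\varphi\ge0$. Insert $F_\omega=\partial_tv_\omega-\Delta w_\omega$ and integrate by parts. This gives $\int\varphi\eta_\omega F_\omega\to\langle F,\varphi\eta\rangle=0$ and $\int\varphi(v_\omega)^+F_\omega\to\mathcal R_b(\varphi)\le0$, with $b$ as in \eqref{ren}. Both integrands are non-negative, which proves the first claim. Now let $B_\eps(0)=0$ and $B_\eps'(s)=\min\{s^+/\eps,1\}$. By convexity,
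\[
\cH B_\eps(g_\omega)\le B_\eps'(g_\omega)k_\omega+\eps^{-1}\big((v_\omega)^++c\eta_\omega\big)F_\omega .
\]
Let $\omega\to0$ and then $\eps\to0$.
\end{proof}

For $g=w$ we obtain
\begin{equation}\label{wplus}
\cH w^+\le v\mathbf 1_{\{w>0\}}\le w^+ .
\end{equation}
By (P1), the functions $v\le w$ are locally bounded from above.

\subsection{Statement 1}
For $0<\tau<1$ let $A_\tau g=\frac1\tau\int_0^\tau g(t+s,x)\,ds$ and $g_\tau=w-A_\tau w$. Since $\eta\ge0$, we have $A_\tau w\ge A_\tau v\ge-\eta/\tau$. Hence
\[
g_\tau\le v+(1+\tau^{-1})\eta .
\]
By \eqref{heat} and $A_\tau F\ge0$, we also have $\cH g_\tau\le(v-A_\tau v)+F$. The upper bound on $v$ gives $v-A_\tau v=g_\tau+A_\tau\eta-\eta\le g_\tau+C\tau$ locally. Lemma \ref{kato} now shows that $\cH g_\tau^+\le g_\tau^++C\tau$ locally. By (P1), for $K\Subset K'\Subset Q$,
\begin{equation}\label{gtau}
\|g_\tau^+\|_{L^\infty(K)}\le C\big(\|g_\tau\|_{L^{1/2}(K')}+\tau\big).
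\end{equation}
Next, $g_\tau=-\tau\,\partial_t\tilde w_\tau$, where $\tilde w_\tau=\tau^{-2}\int_0^\tau(\tau-s)w(t+s,x)\,ds$. Take $\phi\in C_c^\infty(Q)$ equal to $1$ on $K'$. By \eqref{heat}, the measure
\[
\cH(\phi\tilde w_\tau)=\phi\,\cH\tilde w_\tau+\tilde w_\tau\cH\phi-2\nabla\phi\cdot\nabla\tilde w_\tau
\]
has total variation bounded independently of $\tau$. So (P2) gives $\|g_\tau\|_{L^{1/2}(K')}\le C\tau$, and \eqref{gtau} gives $g_\tau\le C\tau$ on $K$. Since $g_\tau/\tau\to-\frac12\partial_tw$ in distributions, we get $\partial_tw\ge-C$ on $K$. Finally, $\partial_{tt}\eta=\partial_tw-v\ge-C$.

\subsection{Statement 2}
For a.e.\ $x$, the function $\eta(\cdot,x)$ is locally semiconvex. So $v_L\le v_R$ exist and are its one-sided derivatives, and $\mu_x=\partial_tv(\cdot,x)$ is a measure. At a zero of $\eta(\cdot,x)$ we have $v_L\le0\le v_R$. For $\Omega'\Subset\Omega$ and $0<t_1<t_2$, the monotonicity of $v+Ct$ gives
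\begin{equation}\label{dom}
\sup_{[t_1,t_2]}|v(\cdot,x)|+|\mu_x|([t_1,t_2])\le C\big(1+\|v(\cdot,x)\|_{L^2(t_1/2,2t_2)}\big)\in L^2(\Omega').
\end{equation}
Let $q_\tau=(\eta(t+\tau,x)-\eta(t,x))/\tau$. For $\tau>0$ we have
\begin{equation}\label{quot}
q_{-\tau}\le\eta/\tau,\qquad q_\tau\ge-\eta/\tau .
\end{equation}
Fix $0\le\varphi\in C_c^\infty(Q)$. Let $\beta$ be Lipschitz and let $\phi=\varphi$. If $\beta$ is bounded, we also allow $\phi=\varphi\min\{\eta,1\}$. We integrate by parts in $t$ for fixed $x$ and use dominated convergence, which \eqref{dom} justifies. This gives
\begin{equation}\label{test}
\Lambda_R(\phi,\beta):=\lim_{\tau\downarrow0}\langle F,\phi\beta(q_\tau)\rangle=\int_\Omega\int\phi\,\beta(v_R)\,d\mu_x\,dx+\int_Q\nabla w\cdot\nabla(\phi\beta(v)).
\end{equation}
The limit $\Lambda_L(\phi,\beta)$ formed with $q_{-\tau}$ is given by the same formula with $v_L$ in place of $v_R$.

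First take $\phi=\varphi\min\{\eta,1\}$ and $\beta=\arctan$. Then $|\phi\beta(q_{\pm\tau})|\le2\varphi\eta$, so both limits vanish by \eqref{sig}. Their difference is
\[
\int_\Omega\sum_t\phi\,\big(\beta(v_R)-\beta(v_L)\big)(v_R-v_L)\,dx=0 .
\]
Hence, for a.e.\ $x$, the velocity jumps only where $\eta=0$.

Next let $b$ vanish on $(-\infty,0]$ and have a Lipschitz derivative. By \eqref{quot}, $|b'(q_{-\tau})|\le C\eta/\tau$, so $\Lambda_L(\varphi,b')=0$. At a jump we have $b(v_L)=b'(v_L)=0$. Therefore (P4) gives
\[
\mathcal R_b(\varphi)=\int_\Omega\ \sum_{t:\ v_R\ne v_L}\varphi\,b(v_R)\,dx .
\]
For $b(s)=\frac12(s^+)^2$, inequality \eqref{ren} forces $v_R=0$ at every jump, for a.e.\ $x$. At a zero of $\eta(\cdot,x)$ without a jump, $v_L=v_R=0$. This proves \eqref{law}, and then $\mathcal R_b=0$ for all such $b$.

\subsection{Statement 3}
If $\eta$ is continuous, then $\eta(\cdot,x)$ is semiconvex for every $x$, with locally uniform constants. So $v_L$ and $v_R$ exist everywhere and are locally bounded. Locally $v_L=\sup_{\tau}(q_{-\tau}-C\tau)$, the supremum being over small $\tau>0$, so $w_L=v_L+\eta$ is lower semicontinuous. On the open set $\{\eta>0\}$ we have $\cH w=v\in L^\infty_{loc}$. Thus $w$ is continuous there and $v_L=v_R$.

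Let $\eta(t_0,x_0)=0$. Then $w_L\le0\le w_R$ at this point. Take $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ near $x_0$. We use the identity $\cH(\phi g)=\phi\cH g+g\Delta\phi-2\operatorname{div}(g\nabla\phi)$, together with $\cH w\ge v$ and \eqref{wplus}. Duhamel's formula on $\R^d$ gives, for a.e.\ $s<t$ near $t_0$ and a.e.\ $x$,
\[
\phi w(t)\ge e^{(t-s)\Delta}(\phi w(s))-C\sqrt{t-s},\qquad\phi w(t)\le\phi w^+(t)\le e^{(t-s)\Delta}(\phi w^+(s))+C\sqrt{t-s}.
\]
Fix $s=t_0-r$. Average the first inequality over $t\in(t_0-\tau,t_0)$ and the second over $t\in(t_0,t_0+\tau)$. Time averages of $w$ are continuous in $x$, so we may evaluate at $x_0$. Letting $\tau\to0$ and subtracting, we find
\[
(w_R-w_L)(t_0,x_0)\le e^{r\Delta}\big(\phi w^-(t_0-r)\big)(x_0)+C\sqrt r\qquad\text{for a.e. small }r>0 .
\]
By the lower semicontinuity of $w_L$, the upper limit of the right-hand side as $r\to0$ is at most $-w_L(t_0,x_0)$. Hence $v_R(t_0,x_0)=w_R(t_0,x_0)=0$. \qed

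\section{Proof of Theorem \ref{T3}}
\subsection{Statement 1}
Let $\varphi\ge0$ and $\beta_+(s)=s^+$. By \eqref{law}, $(v_R)^+=(v_L)^+$ on a.e.\ line, so $\Lambda_R(\varphi,\beta_+)=\Lambda_L(\varphi,\beta_+)=0$. By \eqref{quot} and \eqref{sig}, $0\le\langle F,\varphi q_\tau\rangle\le\langle F,\varphi q_\tau^+\rangle$ for $\tau>0$. Therefore
\begin{equation}\label{LR}
\Lambda_R(\varphi,\mathrm{id})=0 .
\end{equation}
By (P4), $v_R\,\mu_x=\partial_t(\frac12v^2)+\frac12\sum_t(v_R-v_L)^2\delta_t$. We insert this into \eqref{test} and use \eqref{law}. Then \eqref{LR} becomes \eqref{loc}.

Now take $\varphi=\theta(t)\phi_k(x)$ with $\phi_k=\min\{1,(k\operatorname{dist}(x,\partial\Omega)-1)^+\}$. By Hardy's inequality, $v/\operatorname{dist}(\cdot,\partial\Omega)\in L^2(Q)$, so the term containing $\nabla\phi_k$ tends to zero as $k\to\infty$. This gives the energy balance between a.e.\ pair of positive times. The initial conditions then give \eqref{energy}.

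\subsection{Statement 2}
If $v\ge0$ a.e.\ on an open set, then $w=w^+$ there. By \eqref{heat} and \eqref{wplus}, $v+F\le v\mathbf 1_{\{w>0\}}\le v$ on that set. So $F=0$ there, which is (A3).

By \eqref{LR} and \eqref{law},
\[
\lim_{\tau\downarrow0}\langle F,\varphi q_{-\tau}\rangle=\Lambda_L(\varphi,\mathrm{id})-\Lambda_R(\varphi,\mathrm{id})=-2\int_Q\varphi\,dD .
\]
Hence $\supp D\subseteq\supp F$. Suppose that $\eta$ is continuous. Then $\supp F\subseteq\{\eta=0\}$ by \eqref{sig}, and (A3) excludes the interior of this set. Moreover, $q_{-\tau}\to v_L$ everywhere and locally boundedly, so $D=-\frac12v_LF=\frac12|v_L|F$.

\subsection{Statement 3}
The measure $D$ is carried by the set $\{v_L\ne v_R\}$. This set is countable on a.e.\ line $x=\mathrm{const}$, so it is Lebesgue null.

By Theorem \ref{T2}, both $\mu=\partial_tv$ and $\nu=\Delta w=\mu-F$ are Radon measures. Denote the densities of absolutely continuous parts by a superscript $a$. Lemma \ref{kato} and Fatou's lemma give $\eta F^a=0$ a.e. Almost everywhere on $\{\eta=0\}$ we have $v=w=0$. The derivative of a $BV$ function of one variable vanishes a.e.\ on its zero set, so $\mu^a=0$ a.e.\ on $\{\eta=0\}$. Mollifying in $x$ and using Fatou's lemma, we see that $\Delta w(t)$ is a Radon measure for a.e.\ $t$, with locally integrable total variation, and that $\nu=\Delta w(t)\,dt$. Applying (P3) to each slice gives $\nu^a=0$ a.e.\ on $\{\eta=0\}$. Hence $F^a=0$. \qed

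\section{Proof of Theorem \ref{T4}}
\subsection{Statement 1}\label{sec:uniq}
For the free solution, $w$ is continuous at positive times. So there is a finite union $U\Subset(0,l)$ of open intervals that contains $\{\eta(t_*,\cdot)=0\}$ and satisfies $w_L(t_*,\cdot)<0$ on $\overline U$. Let $\eta$ be a weak solution, and recall that $w$ is continuous on $\{\eta>0\}$. For small $\delta$, we have $w<0$ near the parabolic boundary of $(t_*-\delta,t_*+\delta)\times U$, and $\eta>0$ outside $U$ up to time $t_*+\delta$. By \eqref{wplus} and the maximum principle, $w\le0$ in this cylinder. By \eqref{heat}, a point that touches the obstacle then stays on it until time $t_*+\delta$.

Consequently the measure $m(t)=F([t_*,t]\times\cdot\,)$ is supported in $\{\eta(t,\cdot)=0\}$. Integrating the equation in time gives, for a.e.\ $t\in(t_*,t_*+\delta)$,
\[
v(t)-v_L(t_*)-\partial_{xx}\Big(\eta(t)-\eta(t_*)+\int_{t_*}^t\eta\,ds\Big)=m(t).
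\]
Let $e=\eta_1-\eta_2$ be the difference of two solutions. Testing with $e(t)$ yields
\begin{equation}\label{VI}
\frac12\frac d{dt}\Big(\|e\|_{L^2}^2+\Big\|\int_{t_*}^t\partial_xe\,ds\Big\|_{L^2}^2\Big)+\|\partial_xe\|_{L^2}^2=-\int\eta_2\,dm_1(t)-\int\eta_1\,dm_2(t)\le0 .
\end{equation}
Hence $e=0$.

\subsection{Statement 2: free solutions}\label{sec:free}
We shift time so that the first contact occurs at $t=0$ and the initial time is $-T$. In the example, the zero of $w$ travels along the string. So for each $x$ near the contact point, $e^t\eta(t,x)$ has a single minimum in time. The value of this minimum can be adjusted through the initial displacement at $x$, and this freedom takes the place of an external force.

Let $x_0=l/2$, $e_k=\sin(k\pi x/l)$ and $\alpha_k=(k\pi/l)^2$. Let $c_k$ and $s_k$ solve $y''+\alpha_ky'+\alpha_ky=0$ with $(y,y')(0)=(1,0)$ and $(0,1)$, respectively. For $\beta>0$ consider the free solution
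\[
\eta^*=h\,(1-c_1e_1+\beta s_2e_2),\qquad u^*=e^t\eta^* .
\]
The quantity $(c_1')^2+\alpha_1c_1^2$ decreases strictly to zero, and $c_1=1-\alpha_1t^2/2+O(t^3)$. So $1-|c_1|\ge c\min\{t^2,1\}$ for $t\ge-T_0$, with some $c,T_0>0$. Also $1-c_1e_1\ge\max\{1-|c_1|,1-e_1\}$ and $|s_2e_2|\le C\min\{|t|,1\}|x-x_0|$. We can thus fix a small $\beta$ and some $\kappa>0$ with
\begin{equation}\label{pos}
\eta^*\ge\kappa\big(\min\{t^2,1\}+(x-x_0)^2\big)\qquad\text{for }t\ge-T_0 .
\end{equation}
At $(0,x_0)$, the function $u^*$ and its gradient vanish, while $\partial_{tt}u^*=p:=h\alpha_1$ and $\partial_{tx}u^*=-q:=-2\pi h\beta/l$. Put $\gamma=p/q$. Fix $T\le\min\{T_0,\frac12\}$ so small that, with $J=[-T,T]$ and $I=[x_0-2\gamma T,x_0+2\gamma T]$, we have $I\subset[l/4,3l/4]$ and
\begin{equation}\label{trans}
|\partial_{tt}u^*-p|\le p/10,\qquad|\partial_{tx}u^*+q|\le q/10\qquad\text{on }J\times I .
\end{equation}

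We also need free solutions with prescribed displacement at $t=0$ that extend backward in time. If $\alpha_k>4$, put $y_k=e^{\lambda_kt}$, where $\lambda_k\in(-2,-1)$ solves $\lambda_k+1=-\lambda_k^2/\alpha_k$. For the finitely many other $k$, put $y_k=c_k$. For $\psi=\sum\psi_ke_k$ define
\[
S\psi=\sum_k\psi_ky_k(t)e_k,\qquad P\psi=e^tS\psi-\psi .
\]
Then $S\psi$ is a free solution with zero boundary values. All derivatives of $e^ty_k-1$ are $O(k^{-2})$ on $[-1,1]$, and $y_k-e^{-t}=O(k^{-2})$ uniformly on $[-1,\infty)$. Hence, for $j,k\ge0$,
\begin{equation}\label{slow}
\|\partial_t^jP\psi\|_{C^{k+1}([-1,1]\times[0,l])}\le C_{j,k}\|\psi\|_{H^k},\qquad\sup_{t\ge-1}\|S\psi(t)\|_\infty\le C\|\psi\|_\infty .
\end{equation}
Here $\psi\in C_c^\infty(0,l)$; for $k=0$ the first bound extends to all $\psi\in L^2$.

\subsection{Statement 2: response to a moving point force}
Let $\sigma\in C^\infty(J)$ take values in $I$ and satisfy $|\sigma'-\gamma|\le\gamma/2$. Let $f\in C^\infty(\R)$ be supported in $[0,T]$. Let $z$ solve
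\[
\partial_{tt}z-\partial_{txx}z-\partial_{xx}z=e^{-t}f(t)\,\delta_{x=\sigma(t)},
\]
with zero boundary values and $z=0$ for $t\le0$. The energy estimate gives $|z|\le C\|f\|_\infty$ for all times. Put $Z=e^tz$.

The operator acting on $Z$ is $(\partial_t-1)^2-\partial_{txx}$. On the whole line, its fundamental solution has Laplace transform
\[
\frac{\exp\big(-|x|(\sqrt\lambda-1/\sqrt\lambda)\big)}{2\sqrt\lambda\,(\lambda-1)} .
\]
We invert it at time $r\in(0,1]$ along the parabola $\lambda=\zeta^2/r$, $\zeta=2+iy$. The result is $\sqrt r\,\Phi(r,|x|/\sqrt r)$, where
\[
\Phi(r,\xi)=\frac1{2\pi}\int_\R\frac{\exp\big(\zeta^2-\xi(\zeta-r/\zeta)\big)}{\zeta^2-r}\,dy,\qquad\Phi(0,0)=\frac1{\sqrt\pi}.
\]
Since $\operatorname{Re}(\zeta-r/\zeta)\ge3/2$, the function $\Phi$ is smooth on $[0,1]\times[0,\infty)$ and all its derivatives are $O(e^{-\xi})$. By the method of images, on $J\times I$ we have
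\begin{equation}\label{kernel}
Z(t,x)=\int_0^{t^+}\mathcal K\big(r,x,\sigma(t-r)\big)f(t-r)\,dr,\qquad\mathcal K(r,x,x')=\sqrt r\,\Phi\Big(r,\frac{|x-x'|}{\sqrt r}\Big)+R(r,x,x'),
\end{equation}
where $R$ is smooth on $[0,1]\times I^2$ and vanishes to infinite order at $r=0$. In particular,
\begin{equation}\label{Kb}
|\mathcal K|\le C\sqrt r,\qquad\text{and}\qquad\mathcal K\ge\sqrt r/4\quad\text{if $r$ and $|x-x'|/\sqrt r$ are small.}
\end{equation}
The kernel of $\partial_tZ$ is $r^{-1/2}\Psi+\partial_rR$, where $\Psi=\frac12\Phi+r\Phi_r-\frac12\xi\Phi_\xi$. Thus $\partial_tZ$ is continuous. We note that
\begin{equation}\label{Psi}
|\Psi_\xi|=|r\Phi_{r\xi}-\tfrac12\xi\Phi_{\xi\xi}|\le C(r+\xi)e^{-\xi}.
\end{equation}

\begin{lem}\label{trace}
On $J\times I$ we have $|Z|+|\partial_tZ|+|\partial_{tx}Z|\le C\sup_{s\le t}|f(s)|$. The traces $\bar Z(t)=Z(t,\sigma(t))$ and $V(t)=(\partial_tZ)(t,\sigma(t))$ are smooth. They satisfy $\|V\|_{C^1}\le C\|f\|_{C^1}$, $\|\bar Z\|_{C^k}\le C(k,f,\|\sigma\|_{C^k})$, and
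\begin{equation}\label{tame}
\|V^{(k)}\|_\infty\le C_*\|f\|_\infty\|\sigma^{(k)}\|_\infty+C\big(k,f,\|\sigma\|_{C^{k-1}}\big)\qquad(k\ge2).
\end{equation}
The constants $C$ without arguments, and $C_*$, are independent of $k$, $f$ and $\sigma$.
\end{lem}
\begin{proof}
The bounds on $Z$ and $\partial_tZ$ follow from \eqref{kernel}. Let $a=|x-\sigma(t)|$ and $\xi=|x-\sigma(t-r)|/\sqrt r$. Then $|\xi-a/\sqrt r|\le2\gamma\sqrt r$. The bound on $\partial_{tx}Z$ follows from \eqref{Psi}, because $\int_0^1r^{-1}(\sqrt r+a/\sqrt r)e^{-a/\sqrt r}\,dr$ is bounded uniformly in $a$.

On the curve, $\xi=(\sigma(t)-\sigma(t-r))/\sqrt r\in[0,2\gamma\sqrt r]$, so $|\Psi_\xi|\le C\sqrt r$. The $t$-derivatives of $\xi$ obey two bounds:
\[
|\xi^{(i)}|\le2r^{-1/2}\|\sigma^{(i)}\|_\infty,\qquad|\xi^{(i)}|\le r^{1/2}\|\sigma^{(i+1)}\|_\infty .
\]
The $k$-th derivative of $\Psi(r,\xi)f(t-r)$ is a sum of terms $\partial_\xi^n\Psi\cdot\xi^{(i_1)}\cdots\xi^{(i_n)}f^{(j)}$, with all $i_\nu\geq1$ and $i_1+\dots+i_n+j=k$. If $n=1$, we use the first bound and $|\Psi_\xi|\le C\sqrt r$. If $n\ge2$, we use the first bound for one largest index and the second bound for the others, which are at most $k/2$. In this way each term is bounded uniformly in $r$.

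For $k\geq2$, the norm $\|\sigma^{(k)}\|_\infty$ enters only through $\Psi_\xi\xi^{(k)}f$, which has coefficient one, and, when $k=2$, through $\Psi_{\xi\xi}(\xi')^2f$. Both terms are at most $C\|f\|_\infty\|\sigma^{(k)}\|_\infty$. The same holds for the top-order term coming from $R$. Integrating against $r^{-1/2}\,dr$ gives \eqref{tame} and the $C^1$ bound. For $\bar Z$ we argue in the same way, with the factor $\sqrt r$ in $\mathcal K$ absorbing the single factor $r^{-1/2}$.
\end{proof}

\subsection{Statement 2: choice of the curves and of the data}
The parameters are chosen in the following order: a constant $\Lambda$ that depends only on $u^*$, then a small $\delta>0$, then a large integer $N$. Put
\[
t_n=2^{-n},\qquad\epsilon_n=2^{-6n},\qquad a_n=2^{-n^2},\qquad W_n^j=[t_n-j\epsilon_n,\,t_n+j\epsilon_n].
\]
Fix $0\le\zeta_0\in C_c^\infty(-1,1)$ with integral one, and define
\[
f_i(t)=\sum_{n\ge N,\ n\equiv i\ (\mathrm{mod}\ 2)}\frac{a_n}{\epsilon_n}\,\zeta_0\Big(\frac{t-t_n}{\epsilon_n}\Big),\qquad i=1,2 .
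\]
These functions are smooth. For large $N$ we have $\|f_i\|_{C^1}\le\delta^3$ and $2t_N\le\delta^2$. The function $M(t)=\sup_{s\le t}(f_1+f_2)(s)$ vanishes for $t\le0$. For small $t>0$ it satisfies $M(t)\le\exp(-c\log^2t)$, uniformly in $N$.

We need three more auxiliary functions.
\begin{itemize}
\item Let $\rho_0(t)=\exp(-|\log|t||^{3/2})$, which is smooth on $J$ and flat at $0$. Put $\rho=\rho_0\big(1-\sum_{n\ge N}\zeta_1((t-t_n)/\epsilon_n)\big)$, where $\zeta_1\in C_c^\infty(-3,3)$ takes values in $[0,1]$ and equals $1$ on $[-2,2]$. Then $\rho\ge0$ is smooth, $\rho=0$ on each $W_n^2$, and $\rho=\rho_0$ outside $\bigcup_{n\ge N}W_n^3$.
\item Let $\chi:\R\to[0,1]$ vanish for $t\le0$, be smooth for $t>0$, and satisfy $\chi(4t)=\chi(t)$. For $n\geq N$ we require $\chi=1$ on $W_n^3$ if $n$ is odd, and $\chi=0$ on $W_n^3$ if $n$ is even.
\item Let $\theta$ be a smooth cut-off with values in $[0,1]$, supported in the interior of $X=[x_0-\delta,x_0+\delta]$ and equal to $1$ for $|x-x_0|\le\delta/2$.
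\end{itemize}
Since $|\chi^{(j)}|\le C_jt^{-j}$, Taylor's formula gives
\begin{equation}\label{chi}
\|\chi g\|_{C^k}\le C_k\|g\|_{C^k}\qquad\text{for smooth $g$ that vanish for $t\le0$.}
\end{equation}

Let $\mathcal X\subset C^\infty(J)^2\times C^\infty([0,l])$ be the set of triples $(\sigma_1,\sigma_2,\psi)$ such that
\begin{gather*}
|\sigma_i(0)-x_0|\le\delta^2,\qquad|\sigma_i'-\gamma|\le\gamma/2,\qquad\sigma_1=\sigma_2\text{ on }[-T,0],\qquad\|\sigma_i^{(k)}\|_\infty\le B_k\quad(k\ge2),\\
\supp\psi\subset X,\qquad\|\psi\|_\infty\le\Lambda\delta^2,\qquad\|\psi\|_{C^k}\le A_k\quad(k\ge1).
\end{gather*}
The constants $A_k,B_k$ are chosen below. The set $\mathcal X$ is non-empty, convex and compact in the $C^\infty$ topology. For a triple in $\mathcal X$ we have $X\subset\sigma_i(J)\subset I$. The inverse functions $\tau_i=\sigma_i^{-1}$ satisfy $|\tau_i|\le C\delta$ on $X$. By \eqref{slow},
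\begin{equation}\label{small}
\|P\psi\|_{C^1}+\|\partial_tP\psi\|_{C^1}\le C\Lambda\delta^{5/2}.
\end{equation}
Let $z_i$, $Z_i$ and $V_i$ be the functions associated with $(\sigma_i,f_i)$. Set
\[
Y=\partial_t(u^*+P\psi),\qquad G_i(x)=(u^*+P\psi+Z_i)(\tau_i(x),x)\quad(x\in X).
\]
We define a new triple by
\begin{equation}\label{map}
Y\big(t,\tilde\sigma_i(t)\big)+V_i(t)=0,\qquad\tilde\psi=\theta\,\big[\rho(\tau_1)-G_2-\chi(\tau_1)(G_1-G_2)\big].
\end{equation}

We claim that this map sends $\mathcal X$ into itself. By \eqref{trans}, \eqref{small} and $\|V_i\|_{C^1}\le C\delta^3$, the first equation has a unique solution $\tilde\sigma_i(t)\in I$ for each $t\in J$. This solution is smooth, with $|\tilde\sigma_i(0)-x_0|\le\delta^2$ and $|\tilde\sigma_i'-\gamma|\le\gamma/2$. For $t\le0$ we have $V_i=0$, so $\tilde\sigma_1=\tilde\sigma_2$ there. Next,
\[
|G_i|\le C\delta^2+C\Lambda\delta^{5/2}+C\delta^3,\qquad\rho(\tau_1)\le\delta^2,
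\]
with $C$ independent of $\Lambda$. So $\|\tilde\psi\|_\infty\le\Lambda\delta^2$ if $\Lambda=C+2$ and $\delta$ is small.

For the higher derivatives, let $A_0=\Lambda\delta^2$ and $B_1=2\gamma$. The function $(G_1-G_2)\circ\sigma_1$ vanishes for $t\le0$. By \eqref{slow}, \eqref{chi} and Lemma \ref{trace},
\[
\|\tilde\psi\|_{C^k}\le C(k,A_{k-1},B_1,\dots,B_k)\qquad(k\ge1).
\]
Now differentiate the first equation in \eqref{map} $k\ge2$ times. We use $|\partial_xY|\ge q/2$, the bound $\|Y\|_{C^k}\le C_k(1+A_{k-1})$, and \eqref{tame}. Assuming that the lower derivatives of $\tilde\sigma_i$ already satisfy their bounds, we get
\[
\|\tilde\sigma_i^{(k)}\|_\infty\le\frac{2C_*\delta^3}q\,B_k+C(k,A_{k-1},B_1,\dots,B_{k-1}).
\]
For small $\delta$, the coefficient of $B_k$ is at most $\frac12$ for all $k$ simultaneously. We can therefore choose $A_1,B_2,A_2,B_3,\dots$ successively so that $\mathcal X$ is invariant.

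The map is continuous into $C^0$, by \eqref{kernel} and dominated convergence. Since its range lies in the compact set $\mathcal X$, it is continuous into $C^\infty$. The Schauder--Tychonoff theorem provides a fixed point $(\sigma_1,\sigma_2,\psi)$.

\subsection{Statement 2: the two solutions}
For this fixed point define
\[
\eta_i=\eta^*+S\psi+z_i,\qquad u_i=e^t\eta_i=\psi+u^*+P\psi+Z_i .
\]
Each $\eta_i$ solves the equation in \eqref{pde} with $F_i=e^{-t}f_i(t)\delta_{x=\sigma_i(t)}\ge0$, and has continuous velocity. The two functions coincide for $t\le0$, and they have the same smooth data at $t=-T$. We must show that $\eta_i\ge0$ and that $\eta_i=0$ on $\supp F_i$.

By \eqref{pos} and \eqref{slow}, $\eta_i\ge\kappa T^2-C\delta^2>0$ at $t=-T$ and for all $t\ge T$. By \eqref{pos} and \eqref{small},
\begin{equation}\label{far}
u^*+P\psi+Z_i\ge c\delta^2-C\delta^{5/2}>0\qquad\text{for }t\in J,\ |x-x_0|\ge\delta/2 .
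\end{equation}
In particular, $u_i>0$ on $J$ for $x\notin X$.

On $J\times I$, the function $\partial_tu_i=Y+\partial_tZ_i$ is strictly decreasing in $x$, by Lemma \ref{trace}. It vanishes at $x=\sigma_i(t)$, by \eqref{map}. So for $x\in X$, the function $u_i(\cdot,x)$ has a strict minimum over $J$ at $\tau_i(x)$, with value $\psi+G_i$. Writing $\rho$ and $\chi$ for their values at $\tau_1(x)$, we have
\begin{equation}\label{mins}
\begin{aligned}
\min_Ju_1(\cdot,x)&=\theta\big[\rho+(1-\chi)(G_1-G_2)\big]+(1-\theta)G_1,\\
\min_Ju_2(\cdot,x)&=\theta\big[\rho+\chi(G_2-G_1)\big]+(1-\theta)G_2 .
\end{aligned}
\end{equation}
The minimality of $\tau_1(x)$ and $\tau_2(x)$ also gives
\begin{equation}\label{sand}
(Z_1-Z_2)(\tau_1(x),x)\le(G_1-G_2)(x)\le(Z_1-Z_2)(\tau_2(x),x).
\end{equation}
By \eqref{map} and Lemma \ref{trace}, $|\sigma_1(t)-\sigma_2(t)|\le CM(t)$. Hence $|\tau_2(x)-\tau_1(x)|\le CM(\tau_1(x))$. For large $n$ it follows that
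\begin{equation}\label{close}
|\tau_2(x)-\tau_1(x)|\le\epsilon_n\qquad\text{whenever $\tau_1(x)$ or $\tau_2(x)$ lies in }W_n^3 .
\end{equation}
Now fix $x\in X$ and put $t=\tau_1(x)$. We distinguish three cases.

\emph{Case 1: $t\le0$.} Then $G_1=G_2$, and both brackets in \eqref{mins} equal $\rho_0(t)$. This is positive unless $t=0$.

\emph{Case 2: $t>0$ lies in no $W_n^3$, $n\geq N$.} By \eqref{sand}, $|G_1-G_2|\le CM(2t)\le\rho_0(t)/2$, since $t\le C\delta$. Both brackets are positive.

\emph{Case 3: $t\in W_n^3$ with $n\ge N$.} Let $i\equiv n\pmod2$, and let $j$ be the other index. Let $s$ be either $\tau_1(x)$ or $\tau_2(x)$, so that $s\in W_n^4$ by \eqref{close}. The impulses with index less than $n$ have not yet acted at time $s$. Impulse $n$ belongs to $f_i$, and it began at most $5\epsilon_n$ earlier. Impulse $n+1$ belongs to $f_j$. It acted at time distance comparable to $t_n$, and at space distance $O(t_n)$ from $x$. Therefore \eqref{Kb} gives
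\[
(Z_j-Z_i)(s,x)\ge c\,a_{n+1}\sqrt{t_n}-Ca_n\sqrt{\epsilon_n}-C\sum_{k\ge n+2}a_k\ge a_{n+1}\big(c\,2^{-n/2}-C\,2^{-n}\big)>0 .
\]
By \eqref{sand}, $G_j>G_i$ at $x$. Here $\theta(x)=1$, because $|x-x_0|\le C\delta^2$. By the choice of $\chi$, formula \eqref{mins} becomes
\begin{equation}\label{win}
\min_Ju_i(\cdot,x)=\rho(t)\ge0,\qquad\min_Ju_j(\cdot,x)=\rho(t)+(G_j-G_i)(x)>0 .
\end{equation}

Where $\theta<1$, we have $G_i>0$ by \eqref{far}. So the three cases show that $\eta_1,\eta_2\ge0$ everywhere, and that the first contact occurs at $t=0$.

Let $n\equiv i\pmod 2$, $n\geq N$, $s\in W_n^1$ and $x=\sigma_i(s)$. By \eqref{close}, $\tau_1(x)\in W_n^2$, where $\rho=0$. So \eqref{win} gives $\eta_i(s,x)=0<\eta_j(s,x)$. Thus $\eta_i=0$ on $\supp F_i$, and the two functions differ at every time $t_n$ with $n\geq N$.

Finally, $\partial_tu_i=0$ on the curve $x=\sigma_i(t)$, so $\partial_t\eta_i=0$ on $\supp F_i$. Since $F_i\in L^2(-T,\infty;H^{-1})$, we may test the equation with $\varphi(\partial_t\eta_i)^+$, and \eqref{ren} holds with equality. Hence $\eta_1$ and $\eta_2$ are global weak solutions. Their velocities are continuous, so $D=0$ by \eqref{D}. \qed

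\section{Proof of Theorem \ref{T5}}
We use the notation of Section \ref{sec:free} and again place the first contact at $t=0$. Fix $[a,b]\subset(0,l)$ and a function $\psi_0\in h+H^1_0(0,l)$ that vanishes on $[a,b]$ and is positive elsewhere. For $\psi\in L^2(a,b)$, extended by zero, consider the free solution
\[
\eta^\psi=h+S(\psi_0-h+\psi)-\Lambda s_1e_1 .
\]
It satisfies $\eta^\psi(0)=\psi_0+\psi$ and $w^\psi(0)=h+\partial_tP(\psi_0-h+\psi)(0)-\Lambda e_1$. By \eqref{slow}, we can fix a new constant $\Lambda$ such that $w^\psi(0)\le-1$ on $[a,b]$ whenever $\|\psi\|_{L^2}\le1$.

Let $\mathcal C\subset[a,b]$ be a Cantor set of positive measure that contains $a$ and $b$, and whose gaps $U_j$ have length at most $g\le1$. Every open interval that meets $\mathcal C$ contains infinitely many gaps. So we can choose times $T_j\in(0,1)$ such that the closure of $\bigcup_j\{T_j\}\times U_j$ contains $[0,1]\times\mathcal C$.

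Given $Y_0\in L^2(a,b)$, we solve on each $(0,T_j)\times U_j$ the problem
\[
\partial_tY-\partial_{xx}Y-2Y=\int_t^{T_j}Y\,ds,\qquad Y|_{\partial U_j}=0,\qquad Y(0)=Y_0 .
\]
The Dirichlet semigroup of $\partial_{xx}+2$ on $U_j$ preserves positivity and has $L^2$ norm at most $e^{-7t/g^2}$. Hence Duhamel's formula is a contraction in $L^1(0,T_j;L^2(U_j))$, and $Y>0$ if $Y_0>0$. Define $\mathcal TY_0=\int_0^{T_j}Y\,ds$ on $U_j$ and $\mathcal TY_0=0$ on $\mathcal C$. Then $\|\mathcal TY_0\|_{L^2}\le Cg^2\|Y_0\|_{L^2}$. The semigroup maps $L^2$ to $H^1_0$ with norm $O(t^{-1/2})$, uniformly in $j$, so $\mathcal TY_0\in H^1_0(a,b)$.

For small $g$, the map $\psi\mapsto\mathcal T(-w^\psi(0))$ is a contraction of the unit ball of $L^2(a,b)$. Let $\psi$ be its fixed point, and take $Y_0=-w^\psi(0)\ge1$. Then $\psi\in H^1_0(a,b)$ is positive on the gaps, so $\eta^\psi(0)$ vanishes exactly on $\mathcal C$. Near $\{0\}\times[a,b]$ we have $w^\psi<0$. By \eqref{heat}, $\eta^\psi>0$ on $[-T,0)\times[0,l]$ for some $T>0$. We take the initial data of $\eta^\psi$ at time $-T$.

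Let $\eta$ be any weak solution with these data. The argument of Section \ref{sec:uniq} applies with $U\supset[a,b]$. It gives $\delta\in(0,1)$ such that contact is permanent on $[0,\delta]$. In particular, $\eta=0$ on $[0,\delta]\times\mathcal C$.

On $(0,T_j)\times U_j$, the function $\tilde\eta=e^{-t}\int_t^{T_j}Y\,ds$ is a non-negative free solution. It has zero boundary values and the same data as $\eta^\psi$ at $t=0$. If $T_j<\delta$, then \eqref{VI}, applied on $U_j$, shows that $\eta=\tilde\eta$ there. So on $\{T_j\}\times U_j$ we have $\eta=0$ and $v_L=-e^{-T_j}Y<0$. By \eqref{D}, these segments lie in $\supp D$. Therefore $\supp D\supset[0,\delta]\times\mathcal C$, which has positive measure. \qed

\end{document}
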